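\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\JJ}{\mathcal J}
\newcommand{\FF}{\mathcal F}
\newcommand{\hh}{\mathfrak h}
\newcommand{\ii}{\mathrm i}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\disc}{\operatorname{disc}}

\title{Binomial Determinants for Tiling Problems:\\ All Shifts and All Product Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We evaluate the binomial determinants $D_{s,t}^\mu(n)$ and $E_{s,t}^\mu(n)$,
which count cyclically symmetric rhombus tilings of holey hexagons, for all
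integer shifts $s,t$ and both parities of $n$. Each is an explicit product times
a determinant whose size does not depend on $n$. A single hypergeometric sum,
the same for all shifts, enters the result. This extends the evaluations of Du,
Koutschan, Thanatipanonda and Wong, which concern $\min(s,t)=\pm1$. We then
answer their question whether further product formulas exist. They do not: in
every family outside the known list, the determinant has an irreducible factor
of degree at least a constant times $n$ for all large $n$, and this order of
growth is sharp.
\end{abstract}

\section{Introduction and History}

Let $\mu$ be an indeterminate, $s,t\in\Z$ and $\omega=\pm1$. Put
\[
 A_{s,t}^\mu(n):=\det_{\substack{s\le i<s+n\\ t\le j<t+n}}
 \left(\binom{\mu+i+j-2}{j}+\omega\,\delta_{i,j}\right),
\]
where the binomial coefficient is $0$ for $j<0$. We write $D$ for $A$ when
$\omega=1$, and $E$ when $\omega=-1$. For suitable integers $\mu$, these
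polynomials are plain or signed counts of cyclically symmetric rhombus tilings of
a hexagon with triangular holes \cite{KT19,DKTW}. By a \emph{family} we mean a
choice of $\omega$, $s$, $t$ and the parity of $n$.

Andrews \cite{Andrews} evaluated $D_{0,0}$ in 1979, and $E_{0,0}$ was evaluated
by Ciucu, Eisenk\"olbl, Krattenthaler and Zare \cite{CEKZ}. Krattenthaler's
survey \cite{Kratt} posed four problems on shifted versions. Koutschan and
Thanatipanonda \cite{KT13,KT19} solved three of them, and in particular wrote
$D_{1,1}$ as a single sum. Du, Koutschan, Thanatipanonda and Wong \cite{DKTW}
solved the fourth, a conjecture of Lascoux and Krattenthaler. Their main
theorems, proved by computer algebra, are the last four rows of
Table~\ref{tab}. They also proved the switching identity \cite[Lemma~7]{DKTW}
\begin{equation}\label{switch}
 A_{s,t}^\mu(n)=A_{t,s}^\mu(n)\prod_{i=0}^{t-s-1}
 \frac{(\mu+s+i-1)_n}{(i+s+1)_n}\qquad(0\le s<t).
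\end{equation}

\begin{table}[ht]
\centering
\begin{tabular}{l|l|c|l}
Determinant & Condition & $n$ & Source\\ \hline
$A_{s,t}$ & $t<\min(s,0)$ & any & the first column is zero\\
$A_{s,0}$, $A_{0,s}$ & $s\ge0$ & any & \cite{Andrews,CEKZ}, \cite[Thms.~18, 19]{KT19}, \cite[Cor.~9]{DKTW}\\
$A_{s,s}$ & $s<0$ & any & equals $\pm A_{0,0}^\mu(n+s)$\\
$E_{1,1}$ & & even & \cite[Thm.~2]{KT13}\\
$E_{2,2}$ & & odd & \cite[Thm.~5]{KT13}\\
$E_{2r-1,1}$, $E_{1,2r-1}$ & $r\ge1$ & odd & \cite[Thms.~13, 14]{DKTW}\\
$D_{2r,1}$, $D_{1,2r}$ & $r\ge1$ & even & \cite[Thm.~15]{DKTW}\\
$E_{-1,2r-1}$ & $r\ge1$ & odd & \cite[Thm.~18]{DKTW}\\
$D_{-1,2r}$ & $r\ge0$ & even & \cite[Thm.~19]{DKTW}
\end{tabular}
\caption{Families known to be zero or a product of linear factors in $\Q[\mu]$
for all large $n$ of the given parity. Some rows also use \eqref{switch}.}
\label{tab}
\end{table}

The last section of \cite{DKTW} leaves open whether other product formulas exist,
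and reports experiments suggesting that they do not. We go beyond that paper in
two ways. First, Theorem~\ref{thm:eval} and Corollary~\ref{cor:R} evaluate
\emph{every} family. Second, we use this evaluation to prove that
Table~\ref{tab} is complete.

\begin{theorem}\label{thm:main}
For every family not listed in Table~\ref{tab} there are constants $c_1,c_2>0$
such that, for all sufficiently large $n$ of the given parity:
\begin{enumerate}
\item $A_{s,t}^\mu(n)$ is nonzero and has an irreducible factor in $\Q[\mu]$ of
degree at least $c_1n$;
\item its nonlinear irreducible factors have total degree at most $c_2n$.
\end{enumerate}
Hence a family vanishes or splits into linear factors for infinitely many $n$ if
and only if it is listed in Table~\ref{tab}.
\end{theorem}

So an unlisted family is not even a product of linear factors times a polynomial
of bounded degree.

Several of our tools are borrowed. The use of Meixner--Pollaczek and Wilson
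polynomials for $D_{0,0}$ is due to Rosengren \cite{Ros12}, who built on work of
Colomo and Pronko and suggested trying the method on the conjectures in
\cite{Kratt}. For a different tiling problem he also obtained a determinant whose
size depends only on a displacement \cite{Ros16}. Two Jacobi matrices commuting
with the Pascal matrix appear in work of Casper and Zurri\'an \cite{CZ}, and we
use such a pair with a parameter. Our final step adapts the discriminant argument
of Bombieri and Zannier \cite{BZ} for totally $p$-adic numbers. None of our new
arguments needs a computer.

Section~\ref{sec:prelim} collects the tools and Section~\ref{sec:eval} gives the
evaluation. Section~\ref{sec:dep} shows that the sum really occurs in every
unlisted family. Section~\ref{sec:irr} shows that its occurrence forces a large
irreducible factor.

\section{Preliminaries}\label{sec:prelim}

Throughout, $a$ is an indeterminate, $u:=a/2$, $z:=x-\frac12$, and $(y)_k$ is the
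rising factorial. Let $\PP_k$ be the space of polynomials in $x$ of degree less
than $k$ over $\Q(a)$. We call a polynomial \emph{even} or \emph{odd} if it is so
as a function of $z$.

\subsection{Three Bilinear Forms}

Let $d_j:=j!/(a)_j$, $\pi_j(f):=[x^j]f(x)$ and $\pi_j'(f):=[x^j]f(1-x)$. Define
\begin{equation}\label{forms}
 I:=\sum_{j\ge0}d_j\,\pi_j\otimes\pi_j,\qquad
 B:=\sum_{j\ge0}d_j\,\pi'_j\otimes\pi'_j,\qquad M:=I+B.
\end{equation}
The form $M$ equals $2I$ on polynomials of equal parity and vanishes on
polynomials of opposite parity. Put $T_af:=(1-x)^{-a}f\bigl(1/(1-x)\bigr)$, a
power series in $x$. The Chu--Vandermonde sum gives
$B(x^i,x^j)=(a+i)_j/(a)_j$, that is, $B(f,g)=I(T_af,g)$.

We need the operators
\begin{align*}
 \LL&:=(1-x+x^2)\partial+az,\\
 \JJ&:=(x^2-x)\bigl((x^2-x)\partial^3+2(a+2)z\,\partial^2+(a+1)(a+2)\partial\bigr),
\end{align*}
where $\partial=d/dx$. On monomials they act by
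\begin{equation}\label{tri}
\begin{aligned}
 \LL x^i&=(a+i)x^{i+1}-(u+i)x^i+ix^{i-1},\\
 \JJ x^i&=i(a+i)\bigl((a+i+1)x^{i+1}-(a+2i)x^i+(i-1)x^{i-1}\bigr).
\end{aligned}
\end{equation}
By \eqref{tri}, both are self-adjoint for $I$. Both anticommute with the
reflection $x\mapsto1-x$, so they are also self-adjoint for $B$ and $M$.

\subsection{Orthogonal Polynomials}

For $a>0$ the form $M$ is positive definite. Let $f_k$ be its monic orthogonal
polynomials and $h_k:=M(f_k,f_k)$. The polynomial $f_k$ has the parity of $k$.
For $\beta\in\{0,1\}$ put
\[
 b_{2l+\beta}:=a^{-2l}\prod_{i=0}^{l-1}\Bigl(\LL^2+27\bigl(i+\tfrac12\bigr)^2\Bigr)z^\beta .
\]
Then $b_i$ has degree $i$ and the parity of $i$. For $k=2j+\alpha$ with
$\alpha\in\{0,1\}$, let $\lambda_k$ be the linear functional that vanishes on
polynomials of the parity of $k$ and satisfies
\begin{equation}\label{lambda}
 \lambda_k(b_{2l+1-\alpha})=
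 \frac{(u+\frac32)_{3l}\,(\frac32-\alpha)_l}
 {a^{2l}\,(\frac32-\alpha-j)_l\,(u+\frac32+j)_l}.
\end{equation}
For fixed $g$ and $\alpha$, the value $\lambda_k(g)$ is a rational function of $a$
and $j$. Finally, put
\begin{equation}\label{gk}
 \gamma_k:=\frac{(-1)^{j+1}(a+1)_{3j}(\alpha-\frac12)_j}
 {2(a+\alpha)_{2j}(u+j+\alpha)_j(u+\frac32)_j},\qquad
 \kappa_k:=\frac{a^{2\alpha-1}(u+k)(a+1)_{3j}(\alpha-\frac12)_j^2}
 {4\,j!\,(u+j+\alpha)_{2j+2\alpha}(u+\frac32)_j^2}.
\end{equation}

\begin{lemma}\label{lem:wilson}
We have $h_k=\gamma_k^2/\kappa_k$. Moreover, $I(f_k,g)=\gamma_k\lambda_k(g)$ if
$g\in\PP_k$ or if $g$ has parity opposite to $k$.
\end{lemma}

\begin{proof}
We may assume $a>0$. We follow \cite[\S3]{Ros12}; the classical formulas used
are in \cite[\S\S9.1, 9.7]{KLS}. The polynomial $\LL^k1$ has leading term
$(a)_kx^k$, so every $f$ can be written uniquely as $\hat f(\LL/\sqrt{27})1$. The
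map $f\mapsto\hat f$ preserves parity, and $\hat z=\sqrt{27}\,\eta/a$. By
\eqref{tri}, it sends $x^i$ to the Meixner--Pollaczek polynomial
$d_iP_i^{(u)}(3\eta;\pi/3)$. The orthogonality of these polynomials says that
$I(f,g)$ is the integral of $\hat f\hat g$ against the probability density on
$\mathbb R$ proportional to $e^{-\pi\eta}|\Gamma(u+3\ii\eta)|^2$.

Consider the Wilson weights
\[
 w_\beta(\eta):=\biggl|\frac{\Gamma(\beta+\ii\eta)}{\Gamma(2\ii\eta)}
 \prod_{i=0}^2\Gamma\Bigl(\frac{u+i}3+\ii\eta\Bigr)\biggr|^2,\qquad
 \int w_\beta\ \propto\ \frac{\prod_{i=0}^2\Gamma(\beta+\frac{u+i}3)}{\Gamma(\beta+u+1)},
\]
where the constant of proportionality is independent of $\beta$. By the
triplication and reflection formulas, $w_0$, $w_{1/2}$ and $w_1$ are constant
multiples of $|\Gamma(u+3\ii\eta)|^2$ times $\cosh\pi\eta$, $\eta\sinh\pi\eta$
and $\eta^2\cosh\pi\eta$, respectively. Let
$W_j=W_j(\eta^2;\alpha,\frac u3,\frac{u+1}3,\frac{u+2}3)$ be the Wilson
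polynomial. Its leading coefficient is $(-1)^j(u+j+\alpha)_j$, and therefore
\[
 \hat f_k=\frac{(-27)^j\,\hat z^{\alpha}\,W_j}{(a+\alpha)_{2j}(u+j+\alpha)_j}.
\]
We also have
\[
 \frac{\int W_j^2w_\alpha}{\int w_\alpha}
 =\frac{(u+\alpha)\,j!\,(u+3\alpha)_{3j}(a+1)_{3j}}{27^{2j}(u+k)(u+\alpha)_j},\qquad
 \frac{\int W_jw_\beta}{\int w_\beta}
 =\frac{(a+1)_{3j}(\alpha-\beta)_j}{27^j(u+\beta+1)_j}.
\]
The first formula is the Wilson norm. For the second, expand $W_j$ as a
${}_4F_3$ in the basis $(\frac u3+\ii\eta)_l(\frac u3-\ii\eta)_l$, integrate
termwise, and apply the Pfaff--Saalsch\"utz sum.

The norm, together with $M(1,1)=2$ and $M(z,z)=(a+4)/(2a)$, gives $h_k$. For
$g=b_{2l+1-\alpha}$ the product $\hat f_k\hat g$ is odd, so only the part
$-\sinh\pi\eta$ of $e^{-\pi\eta}$ contributes to $I(f_k,g)$. Now use
$I(z,1)=-\frac12$ and $w_{1/2}\prod_{i<l}(\eta^2+(i+\frac12)^2)=w_{l+1/2}$. The
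second formula with $\beta=l+\frac12$ then gives $I(f_k,g)=\gamma_k\lambda_k(g)$.
If $g\in\PP_k$ has the parity of $k$, then $I(f_k,g)=\frac12M(f_k,g)=0$.
\end{proof}

\subsection{One Sum and One Product}

For $m\ge1$ define
\[
 S_m(a):=\frac14-\frac12\sum_{j=0}^{m-1}\kappa_{2j+1},\qquad
 H_m(a):=\frac{(\frac12)_m^2\,(a+3)_{3m-2}}{4\,(m-1)!\,(u+m+1)_{2m}\,(u+\frac32)_m^2}.
\]
For example, $S_1=1/(a+4)$ and $S_2=6(3a+10)/\bigl((a+3)(a+8)(a+10)\bigr)$. We
record the quotients
\begin{equation}\label{ratios}
\begin{gathered}
 \rho(a):=\frac{H_m(a+2)}{H_m(a)}=\frac{(a+3)(a+2m+2)(a+3m+1)_2}{(a+4)(a+6m+2)(a+2m+3)^2},\\
 \frac{H_{m+1}}{H_m}=\frac{(2m+1)^2(u+m+1)(a+3m+1)_3}{m(u+3m+1)_3(a+2m+3)^2},\qquad
 \frac{\kappa_{2m+1}}{H_m}=\frac{(a)_3(u+2m+1)}{m(u+3m+1)_2}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:S}
For $m\ge1$,
\begin{equation}\label{Srec}
 S_m(a)-S_m(a+2)=(2a+3m+3)H_m(a).
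\end{equation}
The function $H_m$ has a simple zero at $a=-k$ for even $k\in[4,2m]$ and for odd
$k\in[2m+3,3m]$. At these points $S_m(-k)=\frac12$ and $S_m(-k)=1$, respectively.
\end{lemma}

\begin{proof}
The case $m=1$ of \eqref{Srec} is immediate. For the induction step it suffices
to show that
\[
 \tfrac12\kappa_{2m+1}(a)-(2a+3m+3)H_m(a)\quad\text{and}\quad
 \tfrac12\kappa_{2m+1}(a+2)-(2a+3m+6)H_{m+1}(a)
\]
both equal $\frac{(u-3m)(u+m+1)(a+3m+1)_2}{m(u+3m+1)_2}H_m(a)$. By
\eqref{ratios}, this amounts to
\begin{align*}
 &2u(u+1)(2u+1)(u+2m+1)-m(4u+3m+3)(u+3m+1)_2\\
 &\hspace{6cm}=(u-3m)(u+m+1)(2u+3m+1)_2,\\
 &(u+1)(2u+3)^2(u+2m+2)-(2m+1)^2(4u+3m+6)(2u+3m+3)\\
 &\hspace{6cm}=(u-3m)(u+3m+3)(2u+2m+3)^2.
\end{align*}
All four sides have leading term $4u^4$. The first identity holds at
$u=0,-1,3m,-m-1$ and the second at $u=0,-1,3m,-\frac32$, so both hold
identically.

The zeros of $H_m$ can be read off from its definition. By \eqref{Srec},
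$S_m(-k)$ is constant for even $k\in[4,2m]$, and also for odd $k\in[2m+1,3m]$.
Since $\kappa_{2j+1}(-4)=0$ for $j\ge2$, the first constant is
$S_2(-4)=\frac12$. For $m\ge3$ we have $\kappa_{2m+1}(-2m-3)=0$, so
$S_{m+1}(-2m-3)=S_m(-2m-3)$. The second constant is therefore independent of
$m\ge3$. It equals $S_3(-9)=S_2(-9)-\frac12\kappa_5(-9)=-17+18=1$.
\end{proof}

\section{Closed Forms for All Shifts}\label{sec:eval}

The evaluation has two steps.
\begin{itemize}
\item Proposition~\ref{prop:C} expresses the inverse of Andrews' matrix, near its
upper left corner, in terms of $S_m$ and $H_m$.
\item Theorem~\ref{thm:eval} reduces every $A_{s,t}^\mu(n)$ to that corner.
\end{itemize}
Define the symmetric bilinear forms
\[
 G_K(f,g):=\sum_{k<K}\frac{I(f_k,f)\,I(f_k,g)}{h_k},\qquad C_K:=I-G_K.
\]
By Lemma~\ref{lem:wilson},
\begin{equation}\label{Cstep}
 C_K-C_{K+1}=\kappa_K\,\lambda_K\otimes\lambda_K\qquad\text{on }\PP_K.
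\end{equation}
Moreover, $C_K(f,g)=0$ if $f,g\in\PP_K$ have opposite parity. Indeed, the indices
$k$ with the parity of $f$ contribute
$\frac12\sum_kM(f_k,f)I(f_k,g)/h_k=\frac12I(f,g)$ to $G_K(f,g)$, and the other
indices contribute the same amount.

\begin{proposition}\label{prop:C}
There is a symmetric bilinear form $Y$ with values in $\Q(a,m)$ such that
\[
 C_{2m}(f,g)=S_m\,M(f,g)+H_m\,Y(f,g)\qquad\text{whenever }2m>\deg f+\deg g.
\]
It is determined recursively by $Y(1,1)=Y(1,x)=0$ and, for $X\in\{\LL,\JJ\}$,
\begin{equation}\label{Yrec}
 Y(Xf,g)-Y(f,Xg)=\theta_X\,\Theta\,
 \bigl(\lambda_{2m-1}(f)\lambda_{2m}(g)-\lambda_{2m}(f)\lambda_{2m-1}(g)\bigr),
\end{equation}
where $\theta_\LL=1$, $\theta_\JJ=(2m-1)(a+2m)$, and
$\Theta=\dfrac{(a+1)(a+2)(a+2m+1)(a+6m)}{(2m-1)^2(a+2m)}$.
\end{proposition}

\begin{proof}
Fix $m$ and put $Y:=(C_{2m}-S_mM)/H_m$. By \eqref{Cstep},
$C_{2m}(1,1)=\frac12-\sum_{j<m}\kappa_{2j+1}=2S_m$, and by parity
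$C_{2m}(1,z)=0$. Hence $Y(1,1)=Y(1,x)=0$.

Each $X$ is self-adjoint for $M$, reverses parity, and raises degrees by at most
one. Thus
\[
 Xf_k=\xi_kf_{k+1}+\xi_{k-1}\frac{h_k}{h_{k-1}}f_{k-1},
\]
where $\xi_k=a+k$ for $\LL$ and $\xi_k=k(a+k)(a+k+1)$ for $\JJ$. Since $X$ is
also self-adjoint for $I$, the Christoffel--Darboux telescoping gives
\[
 G_K(Xf,g)-G_K(f,Xg)=\frac{\xi_{K-1}}{h_{K-1}}
 \bigl(I(f_K,f)I(f_{K-1},g)-I(f_{K-1},f)I(f_K,g)\bigr).
\]
From \eqref{gk} we get
$(a+2m-1)\gamma_{2m}\gamma_{2m-1}/h_{2m-1}=\Theta H_m$. This proves \eqref{Yrec}
for $f,g\in\PP_{2m-1}$.

Take $f=x^i$ and $g=x^j$ with $i>j$. By \eqref{tri}, the two equations
\eqref{Yrec} form a linear system for $Y(x^{i+1},x^j)$ and $Y(x^i,x^{j+1})$ in
terms of values of smaller total degree. Its determinant is
$\pm(a+i)(a+j)(i-j)(a+i+j+1)\ne0$. Up to symmetry, every pair of monomials of
total degree at least $2$ arises in this way. By induction, each $Y(x^i,x^j)$ is
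given by one rational function of $a$ and $m$ for all $2m>i+j$.
\end{proof}

The quotient $\kappa_{2m}/H_m$ also lies in $\Q(a,m)$. By \eqref{Cstep}, for
$\alpha\in\{0,1\}$ and large $m$ we therefore have
\begin{equation}\label{CK}
 C_{2m+\alpha}=S_mM+H_mY_\alpha,\qquad
 Y_\alpha:=Y-\alpha\,\frac{\kappa_{2m}}{H_m}\,\lambda_{2m}\otimes\lambda_{2m}.
\end{equation}

Now let $t\ge\min(s,0)$; otherwise the determinant is zero. Put
$\sigma:=\max(0,-s)$, and choose $\epsilon\in\{0,1\}$ with
$(-1)^{\sigma+\epsilon}=\omega$. Set
\begin{equation}\label{params}
\begin{gathered}
 \tau:=\sigma+\epsilon,\qquad a:=\mu-1-3\tau,\qquad p:=|s|+\epsilon,\qquad q:=t+\sigma,\\
 r:=\min(p,q),\qquad c:=|p-q|,\qquad K:=n+\epsilon+\max(p,q).
\end{gathered}
\end{equation}
Let $\chi:=1$ if $s\ge0$ and $\chi:=0$ if $s<0$. Let
$v_j:=x^{\epsilon+j}(1-x)^\tau$ for $0\le j<q$.

For a bilinear form $Z$, take the $p\times q$ matrix $\bigl(Z(x^i,v_j)\bigr)$ and
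complete it to a square matrix with the \emph{border}
$\lambda_{K-c},\dots,\lambda_{K-1}$. That is, append the columns
$(\lambda_k(x^i))_i$ if $p>q$, and the rows $(\lambda_k(v_j))_j$ if $p<q$. We
denote the resulting determinant by $[Z]$. It is homogeneous of degree $r$
in~$Z$.

\begin{theorem}\label{thm:eval}
Suppose that $n\ge1$ is so large that all $x^i$ with $i<p$ and all $v_j$ lie in
$\PP_{K-c}$; the condition $n>|s|+|t|$ suffices. Then
\[
 A_{s,t}^\mu(n)=(-1)^{\sigma+\epsilon t+(n+\epsilon)c}\;
 \frac{\prod_{k<K-c}h_k\ \prod_{K-c\le k<K}\gamma_k}
 {\prod_{i<p}d_i\ \prod_{i<n+\epsilon+q}d_i}\;\bigl[\chi I-C_K\bigr].
\]
\end{theorem}

\begin{proof}
Write $T=T_a$, $\nu=n+\epsilon$ and $N=q+\nu$. The rows of our matrix consist of
the coefficients of $x^t,\dots,x^{t+n-1}$ in $(T_{\mu-1}+\omega)x^{s+i}$, for
$0\le i<n$. Direct substitution gives
\[
 (T+1)\bigl(x^\tau(1-x)^\tau f\bigr)=(-1)^\tau x^\tau(1-x)^\tau(T_{\mu-1}+\omega)f .
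\]
Put $F_i=x^{s+\tau+i}(1-x)^\tau$. Multiplication by $(1-x)^\tau$ has determinant
$1$ on power series modulo $x^N$. Hence $(-1)^{\tau n}A_{s,t}^\mu(n)$ is the
determinant, in the basis $1,\dots,x^{N-1}$, of the series
\[
 x^j(1-x)^\tau\quad(0\le j<q+\epsilon),\qquad (T+1)F_i\quad(0\le i<n).
\]

Let $\psi=x^p$ if $s\ge0$ and $\psi=(x-1)^p$ if $s<0$. If $\epsilon=1$, only the
first of these series has a nonzero constant term. We may then replace it by
$(T+1)x^p$ if $s\ge0$, and by $(T+1)(1-x)^p$ if $s<0$, since these also have
constant term $1$. Reordering and triangular changes of basis now give, for both
values of $\epsilon$,
\[
 A_{s,t}^\mu(n)=(-1)^{\epsilon t+(1-\chi)\epsilon}\Delta,\qquad
 \Delta:=\det\bigl(v_0,\dots,v_{q-1},(T+1)\psi,\dots,(T+1)(\psi x^{\nu-1})\bigr).
\]

For $i<p$, put $\phi_i=I(\cdot,x^i)$ if $s\ge0$ and $\phi_i=B(\cdot,x^i)$ if
$s<0$. These functionals vanish on multiples of $\psi$, and
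$\det(\phi_i(x^k))_{i,k<p}=\prod_{i<p}d_i$. Consider the map
\[
 (v,F)\longmapsto\bigl((\phi_i(F))_{i<p},\ v+(T+1)F\bmod x^N\bigr)
\]
on $\operatorname{span}(v_j)\oplus\PP_{p+\nu}$. We compute its determinant twice.
First use the basis $1,\dots,x^{p-1},\psi,\dots,\psi x^{\nu-1}$ of $\PP_{p+\nu}$.
Then use the basis $(f_k)$, with the coordinates $I(\cdot,f_l)$, $l<N$, on the
power series. This gives
\[
 (-1)^{pq}\,\Delta\prod_{i<p}d_i\prod_{l<N}d_l
 =\det\begin{pmatrix}0&I(v_j,f_l)\\ \phi_i(f_k)&h_k\delta_{k,l}\end{pmatrix}
 \qquad(k<p+\nu,\ l<N).
\]

Take the Schur complement of the diagonal block with $k,l<K-c=\nu+r$. This
produces the factor $(-1)^{(\nu+r)c}\prod_{k<K-c}h_k$. The upper left block
becomes $-G_{K-c}(v_j,x^i)$ if $s\ge0$. Since $B=M-I$, it becomes
$-C_{K-c}(v_j,x^i)$ if $s<0$. For $K-c\le k<K$, Lemma~\ref{lem:wilson} gives
\[
 I(v_j,f_k)=\gamma_k\lambda_k(v_j),\qquad
 \phi_i(f_k)=(2\chi-1)\gamma_k\lambda_k(x^i).
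\]
So the complement has determinant
$(-1)^{r+(1-\chi)p}\,[\chi I-C_{K-c}]\prod_{K-c\le k<K}\gamma_k$. By
\eqref{Cstep}, adding multiples of the border turns $C_{K-c}$ into $C_K$. The
stated sign follows from $pq\equiv r+rc\pmod 2$.
\end{proof}

\begin{corollary}\label{cor:R}
Fix a family with $t\ge\min(s,0)$ and write $K=2m+\alpha$. Then
\[
 R(S,H):=\bigl[\chi I-SM-HY_\alpha\bigr]\in\Q(a,m)[S,H]
\]
has total degree at most $r\le|\min(s,t)|+1$. For all large $n$ in the family,
\[
 A_{s,t}^\mu(n)=\Pi_n\,R(S_m,H_m),
\]
where $\Pi_n\ne0$ is the prefactor in Theorem~\ref{thm:eval}, a quotient of
products of linear factors.
\end{corollary}

\begin{proof}
Insert \eqref{CK} into Theorem~\ref{thm:eval}.
\end{proof}

For example, with $a=\mu-1$ we get
$D_{1,1}^\mu(2m-1)=(1-2S_m)D_{0,0}^\mu(2m)$, so $S_m$ is essentially the sum found
in \cite{KT19}. Solving \eqref{Yrec} with $(f,g)=(z,1)$ gives, for $m\ge2$,
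\[
 \frac{D_{2,2}^\mu(2m-2)}{D_{0,0}^\mu(2m)}
 =\frac{a+4}4(1-2S_m)^2-\frac a4
 +\frac{2(m-1)(a+1)(a+2m+1)^2(a+6m)}{(2m-1)^2(a+2m)}\,H_m(1-2S_m).
\]
At $\mu=m=2$ both sides equal $47/132$.

\begin{remark}
Theorem~\ref{thm:eval} explains why the Lascoux--Krattenthaler determinant
factors. For $E_{s,1}$ with $s,n$ odd, and for $D_{s,1}$ with $s,n$ even, both
$p$ and $K$ are even, and $v_0=\pm f_{2\epsilon}$. Replace the $x^i$ by the
$b_i$. Since $C_K$ vanishes on opposite parities, the first column restricted to
the odd $b_i$ is a multiple of $\lambda_{2\epsilon}$. The matrix is then block
triangular, with two diagonal blocks of the form
$(\lambda_{2j+\alpha}(b_{2l+1-\alpha}))_{l,j}$. By \eqref{lambda}, each block
reduces after scaling to a Vandermonde matrix in the quantities $j(j+u+\alpha)$.
\end{remark}

\section{When the Sum Cannot Drop Out}\label{sec:dep}

By \eqref{switch}, it is enough to treat unlisted families with $s\ge t\ge1$, or
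with $s<0$ and $t>s$. In both cases $r\ge1$. We first let $a\to\infty$, working
in $\Q((1/a))$, and afterwards let $m\to\infty$. We write $f\asymp a^j$ if $f$
has exact order $a^j$.

\begin{lemma}\label{lem:lim}
\begin{enumerate}
\item We have $d_j\asymp a^{-j}$ and $\kappa_k\asymp a^{-\lfloor k/2\rfloor}$.
Each $\lambda_k$ has a finite limit $\bar\lambda_k$ as $a\to\infty$.
\item On $\PP_K$ we have $C_K=\sum_{k\ge K}\kappa_k\,\lambda_k\otimes\lambda_k$,
with convergence in $\Q((1/a))$.
\item Fix $w$, $\alpha$ and $N\ge2w$. As $j\to\infty$, the span of the functionals
$\bar\lambda_{2(j+i)+\alpha}$, $0\le i<w$, on $\PP_N$ converges to the span of
the coefficient functionals $[z^{2l+1-\alpha}]$, $0\le l<w$.
\end{enumerate}
\end{lemma}

\begin{proof}
The orders in (1) follow from the definitions. Since $\LL/a$ tends to
multiplication by $z$, we have $b_i\to z^i$. So \eqref{lambda} gives
\[
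 \bar\lambda_{2j+\alpha}(z^{2l+1-\alpha})=\frac{(\beta)_l}{4^l(\beta-j)_l},
 \qquad\beta=\tfrac32-\alpha .
\]

For (2), note that $H_m\asymp a^{-m-2}$ and that $S_m$ vanishes at $a=\infty$.
Then \eqref{Srec} gives $S_m=O(a^{-m})$. By \eqref{CK}, $C_K(f,g)\to0$ as
$K\to\infty$, and (2) follows from \eqref{Cstep}.

For (3), the $i$-th forward difference of $1/(\beta-j)_l$ with respect to $j$ is
$(l)_i/(\beta-j-i)_{l+i}$. Hence the minor of
$\bigl(1/(\beta-j-i)_l\bigr)_{i,l}$ on the columns $l_1<\dots<l_w$ is asymptotic
to
\[
 (-j)^{-l_1-\dots-l_w-\binom w2}\prod_{i<i'}(l_{i'}-l_i).
\]
The minor on the first $w$ columns dominates all the others.
\end{proof}

In particular, consider $w$ consecutive functionals $\bar\lambda_k$ with large
indices. If $w$ is even or the last index is odd, their span tends to that of
$[z^0],\dots,[z^{w-1}]$. Otherwise it tends to that of
$[z^0],\dots,[z^{w-2}],[z^w]$.

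\begin{proposition}\label{prop:dep}
Suppose that $s\ge t\ge1$, or that $s<0$ and $t>s$. If the family is not listed
in Table~\ref{tab}, then $R$ has positive degree in $S$.
\end{proposition}

\begin{proof}
Assume that $R$ does not depend on $S$, and let $m$ be large. Put $U=\PP_p$ and
$V=\operatorname{span}(v_j)$.

\emph{Step 1: consequences of the assumption.} The expression
\[
 [\chi I-\theta M-\zeta C_K]=R(\theta+\zeta S_m,\zeta H_m)
\]
is independent of $\theta$. Let $N_{i,l}$ be the coefficient of
$y_0^{r-i-l}y_1^ly_2^i$ in $[y_0I+y_1B+y_2C_K]$. If $s\ge0$, it follows that
$\sum_lN_{i,l}(1-\theta)^{r-i-l}(-\theta)^l$ is independent of $\theta$. Hence
\begin{equation}\label{pos}
 N_{i,l}=(-1)^l\binom{r-i}{l}N_{i,0}\qquad(s\ge0).
\end{equation}
If $s<0$, then $p=\tau$, so $B$ vanishes on $U\times V$. Hence
\begin{equation}\label{neg}
 N_{i,0}=0\quad\text{for }i<r\qquad(s<0).
\end{equation}

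\emph{Step 2: leading terms.} Expand by the Cauchy--Binet formula, using
\eqref{forms} and Lemma~\ref{lem:lim}(2). Then $N_{i,l}$ is a sum over sets
$\FF$ consisting of $r-i-l$ functionals $\pi_j$, $l$ functionals $\pi'_j$, and
$i$ functionals $\lambda_k$ with $k\ge K$. The term of $\FF$ is the product of
the weights $d_j$ and $\kappa_k$ of its members and of two determinants. These
are the determinants of $\FF$ on $U$ and on $V$, with the border appended on the
larger space. Both are $O(1)$ as $a\to\infty$.

If $s<0$, we only use $l=0$. The functionals $\pi_j,\pi_j'$ with $j<\epsilon$
vanish on $V$. Among the remaining sets, the largest order of weight is attained
by
\[
 \FF_{i,l}=\{\pi_\epsilon,\dots,\pi_{\epsilon+r-i-l-1};\
 \pi'_\epsilon,\dots,\pi'_{\epsilon+l-1};\ \lambda_K,\dots,\lambda_{K+i-1}\}.
\]
No other set attains it if $i=0$ or if $K+i$ is even. Call $i$ \emph{admissible}
if $0\le i<r$ and the following two conditions hold:
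\begin{itemize}
\item $K+i$ is even, or $i=0$ and $c$ is even;
\item $\epsilon=0$, or $i>0$, or $p>q$.
\end{itemize}

Let $i$ be admissible. In each of the two determinants of $\FF_{i,l}$, the
$\bar\lambda_k$ tend to an initial segment of Taylor coefficients at
$x=\frac12$. On $V$, and on $U$ if $\epsilon=0$, the limiting conditions form a
Hermite interpolation problem at $0,\frac12,1$. On $U$ with $\epsilon=1$, they
prescribe $f(\frac12)$ and Hermite data for $f'$. All these problems are
nonsingular. So for large $m$, both determinants have nonzero limits as
$a\to\infty$, and
\begin{equation}\label{order}
 N_{i,l}\asymp a^{-\epsilon(r-i)-\binom{r-i-l}2-\binom l2}\;
 \kappa_K\cdots\kappa_{K+i-1}.
\end{equation}

\emph{Step 3: the case $s\ge t\ge1$.} Here $r=t$, $c=s-t+\epsilon$ and
$K\equiv n+s\pmod2$. The second admissibility condition always holds. If some
admissible $i$ has $t-i\ge2$, then $N_{i,1}/N_{i,0}\asymp a^{t-i-1}$ by
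\eqref{order}, which contradicts \eqref{pos}. This leaves $t=1$, and $t=2$ with
$c$ and $K$ odd. If $t=1$, $c$ is odd and $K$ is even, then the family is
$D_{s,1}$ with $s,n$ even or $E_{s,1}$ with $s,n$ odd. Both are listed.

In the other remaining cases, consider the subspace of $U$ annihilated by the
limiting border. It is spanned by $z^{2\lfloor c/2\rfloor}$ if $t=1$, and by
$z^{c-1},z^{c+1}$ if $t=2$. These polynomials are even, so $\FF_{0,0}$ and
$\FF_{0,t}$ have the same determinant on this subspace. Up to a nonzero constant,
it is the Wronskian of their $\epsilon$-th derivatives at $x=0$. It is therefore
nonzero unless $\epsilon=c=1$. That exception is $E_{1,1}$ with $n$ even or
$E_{2,2}$ with $n$ odd, and both are listed.

On $V$, the determinants of $\FF_{0,0}$ and $\FF_{0,t}$ are nonzero. Their
quotient is the determinant of the reflection on $V$, which is $(-1)^{\binom t2}$.
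So
\[
 \lim_{m\to\infty}\lim_{a\to\infty}N_{0,t}/N_{0,0}=(-1)^{\binom t2}.
\]
For $t\in\{1,2\}$ this differs from the value $(-1)^t$ required by \eqref{pos}.

\emph{Step 4: the case $s<0$.} By \eqref{neg} and \eqref{order}, no $i$ is
admissible.

Suppose first that $q<p$. The $i\in\{0,1\}$ with $K+i$ even is admissible unless
$q=1$ and $K$ is odd. In that case the limiting border leaves the span of
$z^{2\lfloor c/2\rfloor}$, and $\pi_\epsilon(z^{2\lfloor c/2\rfloor})\ne0$ unless
$\epsilon=c=1$. So $N_{0,0}\ne0$, contrary to \eqref{neg}, unless $\epsilon=c=1$.
This exception is $D_{-1,0}$ with $n$ even, which is listed.

Now suppose that $q\ge p$, so that $r=\sigma+\epsilon$ and $c=t-\epsilon$. The
$i\in\{\epsilon,\epsilon+1\}$ with $K+i$ even is admissible unless $\sigma=1$ and
$n\equiv t\pmod2$. In that case there are three possibilities.
\begin{itemize}
\item If $c$ is odd, the family is $D_{-1,t}$ with $t,n$ even or $E_{-1,t}$ with
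$t,n$ odd. Both are listed.
\item If $c$ is even and $\epsilon=0$, then $i=0$ is admissible, a contradiction.
\item If $c$ is even and $\epsilon=1$, then $K$ is even and $r=p=2$. The sets of
largest weight in $N_{1,0}$ are $\{\pi_1,\lambda_K\}$ and
$\{\pi_1,\lambda_{K+1}\}$. The first annihilates $1\in U$ and contributes nothing.
The second has determinant $\pm1$ on $U$. On $V$, Lemma~\ref{lem:lim}(3) shows
that the span of $\bar\lambda_{K-c},\dots,\bar\lambda_{K-1},\bar\lambda_{K+1}$
tends to that of $[z^0],\dots,[z^c]$, so we again have a Hermite problem. Hence
$N_{1,0}\ne0$, contrary to \eqref{neg}. \qedhere
\end{itemize}
\end{proof}

\section{Large Irreducible Factors}\label{sec:irr}

In this section $R\in\Z[a,m,S,H]$ is any fixed polynomial of positive degree in
$S$. We put $R_m(a):=R(a,m,S_m(a),H_m(a))$. Implied constants depend only on $R$,
and $m$ is large. The argument has two steps.
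\begin{itemize}
\item Lemma~\ref{lem:zeros} finds many zeros of $R_m$ that are exponentially
close to integers without being integers.
\item Lemma~\ref{lem:factor} shows that such zeros cannot all belong to factors
of small degree.
\end{itemize}

\begin{lemma}\label{lem:zeros}
The function $R_m$ is not identically zero. There is $c_0>0$ such that, for
$\gg m$ integers $k\in[0,3m]$, it has a zero in the punctured disc
$0<|a+k|<e^{-c_0m}$.
\end{lemma}

\begin{proof}
\emph{Step 1: growth.} Put
\[
 \Phi(y):=\frac12\int_0^y\log\frac{(6-\eta)\,|2-\eta|}{(3-\eta)^2}\,d\eta
 \qquad(0\le y\le3).
\]
The integrand is positive on $[0,\frac32)$, negative on $(\frac32,y_*)$, and
positive on $(y_*,3)$, where $y_*=(7-\sqrt7)/2$. Moreover,
\[
 \Phi(\tfrac32)\le\tfrac34\log\tfrac43<\tfrac12\log\tfrac{256}{27}=\Phi(3).
\]
So on $[\frac12,1]$, and on some closed interval $J\subset(2,3)$ of positive
length, we have $\Phi(y)=\max_{[0,y]}\Phi\ge2c_0$ for some $c_0>0$.

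Consider the circles $|a+k|=\frac12$ for integers $0\le k\le3m$. Their distance
from $\Z$ is $\frac12$. On the circles with $k\le1$, the relations \eqref{ratios}
give $H_{j+1}/H_j=1+O(1/j)$, and hence $|H_m|^{\pm1},|S_m|\le m^{O(1)}$. Now
multiply the quotients $\rho$ and compare sums of logarithms with integrals. On
the $k$-th circle this gives
\[
 \log|H_m(a)|=m\Phi(k/m)+O(\log m).
\]
Summing \eqref{Srec} then gives
$|S_m(a)|\le m^{O(1)}\exp\bigl(m\max_{[0,k/m]}\Phi\bigr)$ on that circle.

\emph{Step 2: choice of centres.} The polynomial $R$ cannot be homogeneous both
in $(S-\frac12,H)$ and in $(S-1,H)$. Otherwise the coefficient of its lowest
power of $H$ would be constant in $S$, and $R$ would consist of that term alone.
Choose $s_0\in\{\frac12,1\}$ such that $R$ is not homogeneous in $(S-s_0,H)$.
Substituting $S=s_0+HW$, we obtain
\[
 R=\sum_{l=l_0}^{l_1}H^lF_l(a,m,W),\qquad l_0<l_1,\qquad F:=F_{l_0}F_{l_1}\ne0 .
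\]

If $s_0=\frac12$, the \emph{centres} are the points $-k$ with $k$ even and
$k/m\in[\frac12,1]$. If $s_0=1$, they are the points $-k$ with $k$ odd and
$k/m\in J$. All zeros and poles of $H_m$, and all poles of $S_m$, are integers.
By Lemma~\ref{lem:S}, the functions $W_m:=(S_m-s_0)/H_m$ and
$(H_m/(a+k))^{\pm1}$ are therefore holomorphic on the disc $|a+k|\le\frac12$
about a centre. By Step~1 and the maximum principle, on this disc
\begin{equation}\label{disc}
 |W_m(a)|\le m^{O(1)},\qquad |H_m(a)|\ge|a+k|\,e^{2c_0m}m^{-O(1)}.
\end{equation}

\emph{Step 3: $F$ is often not small.} Let $\Sigma$ be the automorphism of
$\Q(a,m)[W]$ given by
\[
 a\mapsto a+2,\qquad W\mapsto(W-2a-3m-3)/\rho(a).
\]
By \eqref{Srec}, it corresponds to the shift $a\mapsto a+2$ when $W=W_m(a)$. We
claim that the polynomials $\Sigma^jF$, $j\ge0$, have no common factor.

Their greatest common divisor $g$ divides $\Sigma g$, so the two are
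proportional. If $g$ had positive degree, the mean $w\in\Q(a,m)$ of its roots
would satisfy $w(a)=\rho(a)w(a+2)+2a+3m+3$. For large $m$, the rational function
$S_m-H_mw$ would then be periodic, hence constant. But $w$ has $O(1)$ poles, so by
Lemma~\ref{lem:S} this function takes both values $\frac12$ and $1$. The claim
follows.

Consequently there is an identity $\sum_{j\le j_0}U_j\,\Sigma^jF=N$ with
$U_j\in\Q[a,m,W]$ and $0\ne N\in\Z[a,m]$. At all but $O(1)$ centres we have
$|N|\ge1$. Together with \eqref{disc}, this shows that
$|F(-k,m,W_m(-k))|\ge m^{-O(1)}$ for $\gg m$ centres $-k$.

\emph{Step 4: counting zeros.} Take such a centre, and evaluate the $F_l$ at
$W=W_m(a)$. All of them are at most $m^{O(1)}$ on the disc of radius $\frac12$.
Thus $|F_{l_0}|$ and $|F_{l_1}|$ are at least $m^{-O(1)}$ at the centre. By
Cauchy's estimate, the same holds on the disc $|a+k|\le e^{-c_0m}$. On the
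boundary of this disc, $|H_m|\ge e^{c_0m}m^{-O(1)}$, so the term with $l=l_1$
dominates. By Rouch\'e's theorem, $R_m$ has exactly $l_1$ zeros in the disc. Its
order at the centre is exactly $l_0<l_1$.
\end{proof}

\begin{lemma}\label{lem:factor}
The numerator of $R_m$ has degree $O(m)$, and it has an irreducible factor in
$\Q[a]$ of degree $\gg m$.
\end{lemma}

\begin{proof}
\emph{Step 1: a height.} Let $G\in\Q(a)$ be nonzero, and let $\ell$ denote a
prime. Let $\ord_\ell G$ be the Gauss valuation, that is, the $\ell$-adic
valuation of the content. For $b\in\Z$ put $\ord_{\ell,b}G:=\ord_\ell G(b+\ell a)$,
and let $\nu_\ell(G):=\sum_{b=0}^{\ell-1}\ord_{\ell,b}G$. Define
\[
 \hh(G):=\int_0^1\log\bigl|G(10m\,e^{2\pi\ii y})\bigr|\,dy
 -\sum_{\ell\le m}\nu_\ell(G)\frac{\log\ell}{\ell}
 -\sum_{\ell>m}\ord_\ell G\cdot\log\ell .
\]
This function is additive on products and vanishes on constants.

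Let $g\in\Z[a]$ be primitive, of degree $d$ and with leading coefficient $g_d$.
Factoring $g$ over $\overline{\Q}_\ell$ gives
\begin{equation}\label{local}
 \ord_{\ell,b}g=\sum_{g(\xi)=0}\min\bigl(1,\max(0,\ord_\ell(\xi-b))\bigr).
\end{equation}
Each root contributes to at most one residue class $b$, so $\nu_\ell(g)\le d$. By
Jensen's formula, $\hh(g)=\hh_\infty(g)+\hh_{\rm fin}(g)+d\beta_m$, where
\begin{gather*}
 \hh_\infty(g)=\log|g_d|+\sum_{g(\xi)=0}\log^+\frac{|\xi|}{10m}\ge0,\qquad
 \hh_{\rm fin}(g)=\sum_{\ell\le m}\bigl(d-\nu_\ell(g)\bigr)\frac{\log\ell}\ell\ge0,\\
 \beta_m=\log(10m)-\sum_{\ell\le m}\frac{\log\ell}\ell .
\end{gather*}
Mertens' estimate $|\sum_{\ell\le m}(\log\ell)/\ell-\log m|\le2$ gives
$0.3<\beta_m<5$. For an integer $k$ with $|k|\le10m$ we have $\hh(a+k)=\beta_m$.

\emph{Step 2: the height of $R_m$.} Let $G$ be $H_m$ or one of the
$\kappa_{2j+1}$ with $j<m$; in the first case put $j=m$. Then $G$ is a constant
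times a quotient of a bounded number of rising factorials in $a$ or $u$. The
total length in the denominator exceeds that in the numerator by $j+O(1)$. Up to
a power of $2$ of size $e^{O(j)}$, and a factor $m$ in the case of $H_m$, the
constant is $j!\binom{2j}{j}^2$.

On $|a|=10m$ every linear factor has modulus comparable to $m$, so
$|G|\le e^{O(m)}$. For odd $\ell$ we have $\ord_\ell G\ge0$. For odd $\ell$, a
rising factorial of length $L$ has $\ord_{\ell,b}=L/\ell+O(1)$, while
$\ord_\ell j!\ge j/\ell-1$. Hence $\ord_{\ell,b}G\ge-O(1)$. For $\ell=2$ we have
the trivial bound $\ord_{2,b}G\ge-O(m)$.

These bounds pass to $S_m$, and then to $R_m$. Since
$\sum_{\ell\le m}\log\ell=O(m)$, we obtain $\hh(R_m)\le O(m)$. The denominator of
$R_m$ consists of $O(m)$ factors $a+k$ with $0\le k\le6m$. So the primitive
numerator $Q$ of $R_m$ satisfies $\hh(Q)=O(m)$. In particular, $\deg Q=O(m)$.

\emph{Step 3: choice of a factor.} For a primitive irreducible factor $g$ of $Q$,
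let $\mathcal K(g)$ be the set of integers $k\in[0,3m]$ for which $g$ has a root
with $0<|a+k|<e^{-c_0m}$. By Lemma~\ref{lem:zeros},
$\sum_g|\mathcal K(g)|\gg m$, while $\sum_g\hh(g)=O(m)$. So some $g$ satisfies
$|\mathcal K(g)|\gg\hh(g)\gg\deg g$. Put
\[
 F:=g\prod_{k\in\mathcal K(g)}(a+k),\qquad d:=\deg F\le2\deg g .
\]
The polynomial $F$ is primitive. It is also squarefree, because $g$ is
irreducible and has a non-integer root. We have $\hh(F)\ll d\ll|\mathcal K(g)|$.
We may assume $d\le m$, since otherwise we are done.

\emph{Step 4: the discriminant.} Any two complex roots of $F$ satisfy
\[
 |\xi-\xi'|\le20m\max\Bigl(1,\frac{|\xi|}{10m}\Bigr)\max\Bigl(1,\frac{|\xi'|}{10m}\Bigr),
\]
and $|\mathcal K(g)|$ pairs of roots are at distance less than $e^{-c_0m}$. Thus
\begin{equation}\label{upper}
 \log|\disc F|\le2d\,\hh_\infty(F)+d^2\log(20m)-2c_0m\,|\mathcal K(g)|.
\end{equation}

Since $F$ is primitive, $\ord_\ell\disc F$ is the sum, over ordered pairs of
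distinct $\ell$-adic roots, of the nonnegative numbers
\[
 \ord_\ell(\xi-\xi')-\min(0,\ord_\ell\xi)-\min(0,\ord_\ell\xi').
\]
If $\xi$ and $\xi'$ contribute $\theta,\theta'\in(0,1]$ to the same class $b$ in
\eqref{local}, this number is at least $\theta\theta'$. With the Cauchy--Schwarz
inequality we get
\[
 \ord_\ell\disc F\ge\sum_{b=0}^{\ell-1}(\ord_{\ell,b}F)^2-d
 \ge\frac{\nu_\ell(F)^2}{\ell}-d
 \ge\frac{d^2-2d\,(d-\nu_\ell(F))}{\ell}-d .
\]
Multiply by $\log\ell$ and sum over $\ell\le d$. This gives
\[
 \log|\disc F|\ge d^2\log d-O(d^2)-2d\,\hh_{\rm fin}(F).
\]
Comparison with \eqref{upper} yields $md\ll d^2\bigl(1+\log(m/d)\bigr)$. Hence
$m/d=O(1)$, and $\deg g\ge d/2\gg m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{switch}, we may assume that $s\ge t\ge1$, or that $s<0$ and $t>s$.
Corollary~\ref{cor:R} gives $A_{s,t}^\mu(n)=\Pi_nR(S_m,H_m)$ with $m=n/2+O(1)$. By
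Proposition~\ref{prop:dep}, $R$ has positive degree in $S$. Clear the denominators
of $R$ with a fixed polynomial in $a$ and $m$, and apply Lemmas~\ref{lem:zeros}
and~\ref{lem:factor}. All factors of $\Pi_n$ are linear, and the clearing
polynomial has bounded degree. So the large irreducible factor of $Q$ divides
$A_{s,t}^\mu(n)$. Conversely, the product of the nonlinear irreducible factors of
$A_{s,t}^\mu(n)$ divides $Q$, which has degree $O(n)$. The last assertion follows
by combining this with the results cited in Table~\ref{tab}.
\end{proof}

\section{Some Final Thoughts}

Every determinant $D_{s,t}^\mu(n)$ and $E_{s,t}^\mu(n)$ is governed by the sum
$S_m$ that already occurs in $D_{1,1}$. The families in Table~\ref{tab} are the
only ones in which this sum can cancel. In all other families, the largest
irreducible factor has degree of exact order $n$.

Theorem~\ref{thm:main} classifies families, and its threshold for $n$ depends on
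$s$ and $t$. Small determinants in unlisted families can split; for example,
$D_{1,1}^\mu(2)=(\mu+1)(\mu+2)$. We have not listed these sporadic cases. Nor do
we classify the pairs of determinants whose quotient is a product, which is the
other question raised at the end of \cite{DKTW}.

\end{document}
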